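\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}
\title{A Short Proof of the Rigidity of Ulam Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the rigidity theorem of Hinman, Kuca, Schlesinger, and Sheydvasser, which describes $U(a,N)\cap[1,CN]$ for all large $N$ in a congruence class. Locating each integer by its distances to the neighboring multiples of $N$ turns the theorem into a periodicity statement, and this follows from one pumping lemma. We also recover the fact that the intervals of $U(1,N)$ have endpoints linear in $N$, and we isolate the one obstruction to a stronger statement about these intervals.
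\end{abstract}

\section{Introduction and Main Results:}

\subsection{Introduction}
The sequence
\begin{align*}
1, 2, 3, 4, 6, 8, 11, 13, 16, 18, 26, 28, 36, 38, 47, 48, \ldots
\end{align*}
goes back to Ulam \cite{Ula64}. It is the first of the sequences $U(a,b)$, which begin with integers $0<a<b$ and contain an integer $x>b$ precisely when $x$ is a sum of two distinct terms in exactly one way. Little has been proved about $U(1,2)$. Steinerberger \cite{Ste17} found numerically that it is biased modulo a certain real number, and only recently did Kravitz \cite{Kra26} show that it grows subexponentially.

Much more can be said when $a$ is fixed and the second term varies. Writing $[x,y]$ for the set of integers from $x$ to $y$, we have
\begin{align*}
\begin{array}{llllllll}
U(1,4) & = & 1, & [4,8], & 10, & 16, & [18,19], & 21,\ \ldots\\
U(1,5) & = & 1, & [5,10], & 12, & 20, & [22,24], & 26,\ \ldots\\
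U(1,6) & = & 1, & [6,12], & 14, & 24, & [26,29], & 31,\ \ldots
\end{array}
\end{align*}
Hinman, Kuca, Schlesinger, and Sheydvasser \cite{HKSS17} discovered that the pieces of $U(a,N)$ move linearly with $N$, and called this \emph{rigidity}. Their proof builds the sequence piece by piece in the hypernaturals, analyzes by cases where a piece can begin and end, and applies the transfer principle. For $a=1$, Sheydvasser \cite{She19} later gave a constructive treatment, using an Ulam sequence in the ordered ring $\ZZ[X]$ and an algorithm for adding its intervals. The proof given here works for every $a$ and never searches for an endpoint. It consists of one lemma and two identities.

\subsection{Summary of Main Results:}
For a binary word $\sigma=\sigma_0\cdots\sigma_{l-1}$, put
\begin{align*}
A(x,y,\sigma)=\left\{n\in[x,y] \;\middle|\; \sigma_{(n-x)\bmod l}=1\right\}.
\end{align*}
In Section \ref{General} we prove the rigidity theorem in its general form, \cite[Theorem 2.1]{HKSS17}.

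\begin{theorem}\label{Main}
Let $a,C$ be positive integers. There are integers $L,N_0\geq 1$ with the following property. For each class $c$ modulo $L$ there is a finite list of integers $m_i,p_i,k_i,r_i$ and binary words $\sigma_i$ such that
\begin{align*}
U(a,N)\cap[1,CN]=\left(\bigsqcup_i A(m_iN+p_i,\,k_iN+r_i,\,\sigma_i)\right)\cap[1,CN]
\end{align*}
for all $N\geq N_0$ with $N\equiv c \pmod L$. Moreover, $m_i=k_i$ if and only if $\sigma_i$ has length $1$.
\end{theorem}

Section \ref{Special} treats $a=1$. The \emph{intervals} of $U(1,N)$ are its maximal runs of consecutive integers, listed in increasing order. The first assertion below is the structural part of \cite[Theorem 1.5]{She19}.

\begin{theorem}\label{Intervals}
There are integers $m_i,p_i,k_i,r_i$ such that, for each $i\geq1$ and all sufficiently large $N$, the $i$-th interval of $U(1,N)$ is $[m_iN+p_i,k_iN+r_i]$. Furthermore, exactly one of the following holds.
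\begin{enumerate}
\item We have $m_i\to\infty$, and for every positive integer $C$ and all large $N$,
\begin{align*}
U(1,N)\cap[1,CN]=\left(\bigsqcup_{i:\,m_i\leq C}[m_iN+p_i,k_iN+r_i]\right)\cap[1,CN].
\end{align*}
\item There are $k,T$ such that, for all large $N$, exactly one of $x-1,x$ belongs to $U(1,N)$ whenever $kN+T\leq x<(k+1)N-T$.
\end{enumerate}
\end{theorem}

The case $a=1$ is announced in \cite[Theorem 1.1]{HKSS17} as an infinite union of intervals, with no words $\sigma_i$ and no congruence classes. We prove that statement as printed in Section \ref{Reading}, but it puts no order on the intervals and holds for formal reasons. If one also demands that they be the intervals of $U(1,N)$ in order, one needs alternative (1). \emph{We do not prove that alternative (1) holds.} As we explain there, the earlier arguments do not appear to prove it either.

Several ingredients have precedents. Separating the summand $a$ from the others, and counting representations only up to two, are already in \cite{HKSS17}. Our induction is modeled on the column phenomenon of Kravitz and Steinerberger \cite[Section 4]{KS17}, extended in \cite[Theorem 5.2]{BCLL20}, where eventual periodicity passes from one column of a planar Ulam set to the next. Our tame functions are the recognizable functions on $\NN^d$ of automata theory, and pumping is a standard device there \cite{Eil74}. What we add is the choice of coordinates \eqref{Coordinates}, in which a single pumping lemma handles both the counting and the recursion. None of these works is used in the proofs.

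\section{Rigidity of $U(a,N)$:}\label{General}

Fix $a\geq1$, and let $\NN=\{0,1,2,\ldots\}$. For each $N\geq1$ we define functions $v_N$ and $F_N$ on $\ZZ$ recursively. Both vanish for $x<N$, we set $F_N(N)=1$, and
\begin{align*}
F_N(x)&=\min\bigl(2,\ \#\{y<z \mid y+z=x,\ v_N(y)=v_N(z)=1\}\bigr) &&(x>N),\\
v_N(x)&=\begin{cases}1&\text{if } v_N(x-a)+F_N(x)=1\\ 0&\text{otherwise}\end{cases} &&(x\geq N).
\end{align*}
If $N>a$, then $v_N$ is the indicator function of $U(a,N)\setminus\{a\}$. Indeed, for $x>N$ the term $v_N(x-a)$ counts the representations of $x$ that use $a$, and $F_N(x)$ counts the others up to two. We allow $N\leq a$ only so that the functions below are defined everywhere.

To make the recursion a one-step rule, record the last $a$ values:
\begin{align*}
w_N(x)=\bigl(v_N(x-a+1),\ldots,v_N(x)\bigr)\in\{0,1\}^a.
\end{align*}
For $x\geq N$ we then have $w_N(x)=w_N(x-1)\cdot\tau(F_N(x))$. Here maps act on the right, and $\tau(f)$ sends $(b_1,\ldots,b_a)$ to $(b_2,\ldots,b_a,b)$, where $b=1$ exactly when $b_1+f=1$.

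Now cut $\NN$ into \emph{blocks} $[kN,(k+1)N-1]$. We describe a point by the number $s$ of points before it in its block and the number $t$ of points after it. That is, for any family of functions $h_N$ we put
\begin{align}\label{Coordinates}
h^{(k)}(s,t)=h_N(kN+s),\qquad\text{where } N=s+t+1.
\end{align}
The variables $s,t$ range independently over $\NN$, so $v^{(k)}$ describes the $k$-th block for all $N$ at once.

\begin{definition}
A function on $\NN^d$ is \emph{tame}, with \emph{period} $P\geq1$ and \emph{threshold} $T\geq 0$, if its value is unchanged whenever $P$ is added to a coordinate that is at least $T$.
\end{definition}

We may replace $P$ by a multiple and $T$ by a larger number. Hence any function of finitely many tame functions is tame. Tameness also survives replacing the arguments by sums of variables and nonnegative constants, as in $f(p,q+t)$ or $f(s+t,0)$. Both operations preserve a common period.

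\begin{theorem}\label{Tame}
For every $k\geq0$, the function $w^{(k)}$ is tame, and hence so is $v^{(k)}$.
\end{theorem}

We need one lemma.

\begin{lemma}\label{Pumping}
Let $M$ be a finite monoid, and let $g:\NN^3\to M$ be tame. Then the product
\begin{align*}
G(s,t)=\prod_{p+q=s}g(p,q,t),
\end{align*}
taken in order of increasing $p$, is tame.
\end{lemma}

\begin{proof}
Let $g$ have period $P$ and threshold $T$. If $t\geq T$, then $G(s,t+P)=G(s,t)$ factor by factor.

Now fix any $t$ and any $s\geq2T$. Write $G(s,t)=\alpha\gamma$, where $\alpha$ is the product of the first $T$ factors, and divide the factors of $G(s+nP,t)$ into three groups. Those with $p<T$ are unchanged when we subtract $nP$ from $q$, so their product is $\alpha$. Those with $p\geq T+nP$ are unchanged when we subtract $nP$ from $p$, so their product is $\gamma$. The $nP$ factors in between have $p,q\geq T$ and $q\equiv s-p \pmod P$, so they depend only on $p$ modulo $P$. Therefore
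\begin{align*}
G(s+nP,t)=\alpha\beta^n\gamma\qquad(n\geq0),
\end{align*}
with $\beta$ independent of $n$. As $M$ is finite, there are $n_0,e\geq1$ such that $\beta^{n_0+e}=\beta^{n_0}$ for all $\beta\in M$. Thus $G$ has period $eP$ and threshold $2T+n_0P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tame}]
The function $w^{(0)}$ is constant. Let $k\geq1$, and assume the theorem for all earlier blocks.

We first show that $F^{(k)}$ is tame. For $k=1$ it is the indicator function of $s=0$. For $k\geq2$, consider the ordered count $R_N(x)=\sum_{y+z=x}v_N(y)v_N(z)$. The diagonal $y=z$ contributes at most $1$, so $F^{(k)}=\lfloor\min(4,R^{(k)})/2\rfloor$.

Suppose that $y+z=kN+s$, with $y$ in block $i$ and $z$ in block $j$. Only $i,j\geq1$ contribute, and there are two possibilities. If $i+j=k$, then $y=iN+p$ and $z=jN+q$ with $p+q=s$. If $i+j=k-1$, then $y=(i+1)N-1-p$ and $z=(j+1)N-1-q$ with $p+q=t-1$. Hence
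\begin{align}\label{Count}
\begin{split}
R^{(k)}(s,t)={}&\sum_{i+j=k}\ \sum_{p+q=s}v^{(i)}(p,q+t)\,v^{(j)}(q,p+t)\\
&+\sum_{i+j=k-1}\ \sum_{p+q=t-1}v^{(i)}(q+s+1,p)\,v^{(j)}(p+s+1,q),
\end{split}
\end{align}
where $1\leq i,j<k$ and $p,q\geq0$. Every summand is tame by induction. Apply Lemma \ref{Pumping} to each inner sum, in the monoid $\{0,1,2,3,4\}$ under addition capped at $4$. In the second line the roles of $s,t$ are played by $t-1,s$, and the shift only raises the threshold by one. It follows that $\min(4,R^{(k)})$ is tame, and so is $F^{(k)}$.

Next, run the recursion from the last point of block $k-1$ to the point $kN+s$. This gives
\begin{align}\label{Scan}
w^{(k)}(s,t)=w^{(k-1)}(s+t,0)\cdot\prod_{p+q=s}\tau\bigl(F^{(k)}(p,q+t)\bigr).
\end{align}
The vector $w^{(k-1)}(s+t,0)$ is tame by induction. The product is tame by Lemma \ref{Pumping}, applied in the monoid of all maps from $\{0,1\}^a$ to itself. Hence $w^{(k)}$ is tame.
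\end{proof}

It remains to translate back.

\begin{proof}[Proof of Theorem \ref{Main}]
Choose $L\geq2$ that is both a period and a threshold for all of $v^{(1)},\ldots,v^{(C)}$, and put $N_0=2L+a$. Fix $c$ and $1\leq k\leq C$, and let $N\geq N_0$ with $N\equiv c\pmod L$. When $s+t+1=N$, at least one of $s,t$ is at least $L$, and each determines the other modulo $L$. So $v^{(k)}(s,t)$ depends only on $s$ if $s<L$, only on $t$ if $t<L$, and only on $s$ modulo $L$ otherwise. The part of $U(a,N)$ in block $k$ is therefore the disjoint union of
\begin{enumerate}
\item a fixed selection of the points $kN+s$ with $0\leq s<L$,
\item the set $A\bigl(kN+L,(k+1)N-L-1,\sigma\bigr)$, for a fixed word $\sigma$ of length $L$, and
\item a fixed selection of the points $(k+1)N-1-t$ with $0\leq t<L$.
\end{enumerate}
Block $0$ contributes only $a$. Writing each single point $x$ as $A(x,x,1)$ gives the required decomposition.
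\end{proof}

\section{The Intervals of $U(1,N)$:}\label{Special}

\subsection{Linear Endpoints}
Let $a=1$, so that $w_N=v_N$. On $\{0,1\}$, the map $\tau(0)$ is the identity, $\tau(1)$ exchanges the two values, and $\tau(2)$ is constant. To prove Theorem \ref{Intervals}, we check that only $\tau(1)$ can create a period greater than $1$.

\begin{lemma}\label{PeriodOne}
Let $k\geq1$, and suppose that $v^{(0)},\ldots,v^{(k-1)}$ have period $1$. Then $F^{(k)}$ has period $1$. If its value $\varphi$ for large $s$ and $t$ is not $1$, then $v^{(k)}$ also has period $1$.
\end{lemma}

\begin{proof}
When $P=1$ in the proof of Lemma \ref{Pumping}, we have $\beta=g(T,T,t)$. We may take $e=1$ provided that the powers of each such $\beta$ are eventually constant. This always holds for capped addition, so $F^{(k)}$ has period $1$ by \eqref{Count} (or directly, if $k=1$). In \eqref{Scan} we have $\beta=\tau(\varphi)$, which is idempotent when $\varphi\neq1$.
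\end{proof}

\begin{proof}[Proof of Theorem \ref{Intervals}]
If $v^{(k)}$ has period $1$ and threshold $T$, then for $N>2T$ the values of $v_N$ on block $k$ form a fixed word of length $T$, then a run of one fixed value, then another fixed word of length $T$. So within finitely many such blocks, the number of intervals is the same for all large $N$, and their endpoints are linear in $N$ with integer coefficients.

Suppose first that every $v^{(k)}$ has period $1$. Each term after $N$ is at most twice its predecessor, because the sum of the two largest terms found so far has only one representation among them. Also, no interval contains both $y>N$ and $y+N$, because $y+N=1+(y+N-1)$ would have two representations. By induction, the $i$-th interval ends before $2^iN$. It thus lies within a fixed number of blocks, and its endpoints are linear for large $N$. The slopes $m_i$ are nondecreasing, and they tend to infinity because only boundedly many intervals meet any fixed number of blocks. For large $N$, the first interval with $m_i>C$ begins after $CN$. This gives (1).

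Otherwise, let $k$ be least such that $v^{(k)}$ does not have period $1$. By Lemma \ref{PeriodOne}, $F^{(k)}$ has period $1$, with some threshold $T$, and $\varphi=1$. Hence $v_N(x)=1-v_N(x-1)$ for $kN+T\leq x<(k+1)N-T$, which is (2). Given $i$, put $S=T+2i+2$. The values $v_N(kN-1)$ and $F_N(kN+s)$ for $0\leq s\leq S$ are independent of $N$ when $N$ is large. By the recursion, so are the values $v_N(kN+s)$ for $0\leq s\leq S$. These exhibit at least $i$ isolated points, so the $i$-th interval again has linear endpoints.

Finally, (2) makes the number of intervals in $[1,(k+1)N]$ unbounded, which excludes (1).
\end{proof}

\subsection{Unordered Intervals and Alternating Runs}\label{Reading}
Intersecting the next statement with $[1,CN]$ gives \cite[Theorem 1.1]{HKSS17} as printed.

\begin{proposition}
There are integers $m_i,p_i,k_i,r_i$ such that, for every $N\geq2$, the sets $[m_iN+p_i,k_iN+r_i]$ are pairwise disjoint and the positive integers in their union form $U(1,N)$.
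\end{proposition}

\begin{proof}
Enumerate the pairs $(n,x)$ with $n\geq2$ and $x\in U(1,n)$, and attach to each the set
\begin{align*}
\bigl[x+(K+1)(N-n),\ x+K(N-n)\bigr]
\end{align*}
for some positive integer $K$. This set is empty for $N>n$, equals $\{x\}$ for $N=n$, and has no element above $x-K$ for $N<n$. It covers only finitely many integers as $N\geq2$ varies. So we may choose the numbers $K$ in turn, making $x-K$ negative and smaller than every integer covered earlier.
\end{proof}

This argument uses nothing about Ulam sequences. The substance of rigidity lies in Theorems \ref{Main} and \ref{Intervals}, where only finitely many pieces are used at a time.

The remaining question is whether alternative (2) can occur. The proof in \cite{HKSS17} is a proof of Theorem \ref{Main}, which permits the word $\sigma=10$. The induction in \cite[Section 2]{She19} takes the points of a long stretch to have either no representation avoiding $1$ or more than one, and we did not find the case of exactly one treated there. (Both remarks concern the arXiv versions, which are the ones we have checked.) That case is not excluded by the rule alone. If the same rule is started from the three terms $1,N,3N$, it produces $[3N,4N-1]$ and then exactly the integers $4N+1,4N+3,\ldots$ below $5N$. The intervals tabulated in \cite{She19} show no such behavior for $U(1,N)$, and we expect that (1) holds.

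\end{document}
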